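\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Exact first-order error of the minimum volume ellipsoid estimator in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Rousseeuw's minimum volume ellipsoid estimator for $n$ Gaussian observations in dimension $p$, when $p$ and $n/p$ tend to infinity. Its Kullback--Leibler loss goes through three regimes, and we compute it, with its leading constant, in each of them. The loss is of order $p^2/n$ for $n\ll p^{3/2}$, of order $p^{5/4}/n^{1/2}$ for $p^{3/2}\ll n\ll p^{5/2}$, and of order $p^{5/3}/n^{2/3}$ for $n\gg p^{5/2}$. The estimator is consistent for this loss if and only if $n\gg p^{5/2}$, and the ellipsoid has its nominal probability content if and only if $n\gg p^{3/2}$. Below $p^{3/2}$ the estimator has positive efficiency, in contrast with the fixed-dimensional theory.
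\bigskip

\noindent\textbf{keywords:} Minimum volume ellipsoid, Robust statistics, Cube root asymptotics, Lower bounds, Empirical process, High dimension.
\end{abstract}

\section{Introduction}

In 1985, Rousseeuw \cite{R} proposed to estimate multivariate location and scatter by the smallest ellipsoid that covers a prescribed number $h$ of the $n$ observations. This \emph{minimum volume ellipsoid} (MVE) is affine equivariant and resists almost one half of outliers when $h$ is close to $n/2$. It became a standard tool for outlier detection \cite{RZ}; see \cite{VR} for a review.

Its large sample behavior was described by Davies \cite{D}. When the dimension $p$ is fixed, the MVE converges at the rate $n^{-1/3}$ to a non-Gaussian limit, as do the estimators of Kim and Pollard \cite{KP}. Its asymptotic efficiency is therefore zero. The dimension is known to matter a great deal for high-breakdown estimators \cite{Ro,MY}, and the MVE is used in practice with correction factors obtained by simulation \cite{RZ}. However, to our knowledge, neither its rate of convergence nor the sample size needed for its consistency has been determined when $p$ grows with $n$.

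We solve this problem for Gaussian data, over the whole range $n/p\to\infty$. An ellipsoid has about $p^2/2$ parameters, so one might expect a single transition at $n\asymp p^2$. Nothing happens there. The transitions take place at $n\asymp p^{3/2}$ and $n\asymp p^{5/2}$, and the cube root rate holds only beyond the second one. We obtain the order of the loss in all cases, and its exact first-order constant except when $n\asymp p^{5/2}$.

Related work in growing dimension addresses other questions. Mukherjee, Banerjee and Ritov \cite{MBR} give rates for the maximum score estimator, another cube root estimator. Gao, Shan, Srinivas and Vijayaraghavan \cite{GSSV} give algorithms that approximate the smallest volume for arbitrary data. The problem of fitting an ellipsoid exactly through Gaussian points has a sharp threshold of order $p^2$ \cite{MW,KS}.

Several of our tools are borrowed. Locating a minimizer from both sides, by comparing the best values attained on slices of the parameter space, goes back to Bartlett and Mendelson \cite{BM}. It was made first-order exact for least squares by Saumard \cite{S}; see also Chatterjee \cite{C}. We combine it with the duality between covering ellipsoids and optimal designs \cite{T}, and with the perturbation of the identity used in ellipsoid fitting \cite{KD,PTVW}. In the cube root regime we reduce the problem to a spin glass, in the spirit of \cite{DMS}, and use the ground state formula of \cite{CS,JT}.

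Section \ref{s2} sets the framework and Section \ref{s3} explains heuristically where the three regimes come from. The results are stated in Section \ref{s4} and proved in Section \ref{s5}.

\section{Framework and notations}\label{s2}

\subsection{The estimator}

Let $X_1,\dots,X_n$ be independent with law $P=N(\mu,\Sigma)$ on $\mathbb R^p$. Write $|x|_A^2=x^\top Ax$. An ellipsoid is a set $\{x:|x-m|_A^2\le s\}$ with $A$ positive definite and $\det A=1$. Its volume is proportional to $s^{p/2}$. The MVE $\hat\El$, with parameters $(\hat m,\hat A,\hat s)$, minimizes $s$ among the ellipsoids that contain at least $h$ observations. Our results hold for any choice of minimizer. All limits are taken along a sequence such that
\begin{equation}\label{H}
p\to\infty,\qquad n/p\to\infty,\qquad h/n\to\alpha\in(0,1).
\end{equation}

\subsection{Loss, volume deficit and content}

Let $\hat\Sigma$ be the multiple of $\hat A^{-1}$ that has the same determinant as $\Sigma$. Let $\El_0$ be the smallest ellipsoid with center $\mu$ and shape $\Sigma$ that contains $h$ observations. We study
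\[
L=2\,\mathrm{KL}\big(N(\mu,\Sigma)\,\|\,N(\hat m,\hat\Sigma)\big),\qquad
G=2\log\frac{\mathrm{vol}(\El_0)}{\mathrm{vol}(\hat\El)},\qquad \Pi=P(\hat\El).
\]
The \emph{loss} $L$ measures the error on location and shape. The \emph{volume deficit} $G$ measures how much the MVE overfits, and $\Pi$ is its \emph{content}.

These quantities are affine invariant, so we take $\mu=0$ and $\Sigma=I$. Put $R_i=|X_i|^2$ and $U_i=\sqrt p\,X_i/|X_i|$, and label the observations so that $R_1<\dots<R_n$. We call the $R_i$ radii. The $U_i$ are independent, uniform on the sphere of radius $\sqrt p$, and independent of the radii. With $q=R_h$ and $\K(M)=\tr M-p-\log\det M$,
\[
L=\K(\hat A)+|\hat m|_{\hat A}^2,\qquad G=p\log(q/\hat s).
\]

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and set
\[
z=\Phi^{-1}(\alpha),\qquad \nu=\frac{n\phi(z)}{\sqrt{2p}},\qquad \gamma=\frac{p^2}{2\nu}=\frac{p^{5/2}}{\sqrt2\,\phi(z)\,n}.
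\]
Thus $\nu$ is the number of radii per unit length near $q$. For random quantities, $a\sim b$ means that $a/b\to1$ in probability, and $a\asymp b$ that $a/b$ and $b/a$ are bounded in probability. ``Whp'' means with probability tending to one. The positive constants $c,C$ may change from line to line. They depend only on $\alpha$ and on the bounds assumed on $\gamma$.

\section{Outline of the approach}\label{s3}

This section is heuristic. An ellipsoid close to $\El_0$ can be written $\{|x|^2+D(x)\le q-t\}$, where $D$ is a harmonic polynomial of degree at most two without constant term. Such polynomials form a subspace of $L_2(P)$ of dimension $N\sim p^2/2$. The loss of this ellipsoid is about $\|D\|^2/4$, and its volume deficit is about $t-\|D\|^2/4$. Let $t(r)$ be the largest $t$ for which some $D$ with $\|D\|\le r$ keeps $h$ points inside. Then
\begin{equation}\label{prof}
G\approx\max_r\{t(r)-r^2/4\},\qquad L\approx \hat r^2/4,
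\end{equation}
where $\hat r$ is the maximizer.

Lowering the level by $t$ expels $k\approx\min(\nu t,h)$ points, and $D$ must bring as many back. As long as $k\ll N$, the points can be moved one at a time, at a total cost $r^2\approx kt^2/N$. This gives $t(r)\propto r$ when $k\approx h$, and $t(r)\propto r^{2/3}$ when $k\approx\nu t$. When $k\gg N$, the polynomial can only exploit fluctuations of the counts. These are of order $\sqrt{N\nu r}$, so that $t(r)\propto r^{1/2}$. Inserting the three profiles into (\ref{prof}) yields the three rates, and the ratios $G/L=1,2,3$.

In the first two regimes the loss diverges, and this local picture cannot be used directly. We bound the volume from below by duality, with a remainder term that controls the parameters, and from above by an explicit construction. In the third regime, duality localizes the estimator and (\ref{prof}) is then made rigorous.

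\section{First-order asymptotics}\label{s4}

\subsection{Theorems}

For $j=1,2$ and $u>0$, let $J_j(u)=\int_{z-u}^z(y-z+u)^j\phi(y)\,dy$. Define $u_n$, $t_n$ and $\Lambda_n$ by
\[
J_1(u_n)=\frac{p^{3/2}}{\sqrt2\,n},\qquad t_n=\sqrt{2p}\,u_n,\qquad \Lambda_n=\frac np\,J_2(u_n).
\]
Since $J_2(u)\le uJ_1(u)$, we have $\Lambda_n\le t_n/2$.

\begin{theorem}\label{th1}
Assume (\ref{H}) and $n\ll p^{5/2}$. Then $L\sim\Lambda_n$ and $G\sim t_n-\Lambda_n$. In particular,
\begin{align*}
L&\sim\frac{p^2}{2h},& G&\sim L&&\text{if } n\ll p^{3/2},\\
L&\sim\frac23\,\gamma^{1/2},& G&\sim2L&&\text{if } p^{3/2}\ll n\ll p^{5/2}.
\end{align*}
\end{theorem}

\begin{theorem}\label{th2}
Assume (\ref{H}). If $n\gg p^{5/2}$, then
\[
L\sim\frac{3}{4\pi^{1/3}}\,\gamma^{2/3},\qquad G\sim3L .
\]
If $n\asymp p^{5/2}$, then $L\asymp G\asymp1$.
\end{theorem}

\begin{corollary}\label{cor}
Under (\ref{H}),
\[
L\asymp G\asymp\max\Big\{\frac{p^2}{n},\ \min\Big(\frac{p^{5/4}}{n^{1/2}},\frac{p^{5/3}}{n^{2/3}}\Big)\Big\},
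\]
and $\Pi-\Phi(z-u_n)\to0$ in probability. Hence $L\to0$ if and only if $n\gg p^{5/2}$. Moreover, $\Pi\to\alpha$ if and only if $n\gg p^{3/2}$, and $\Pi\to0$ if and only if $n\ll p^{3/2}$.
\end{corollary}

\subsection{Comments}

The sample mean and covariance of $n$ observations have loss equivalent to $p^2/(2n)$. For $n\ll p^{3/2}$ the MVE therefore has efficiency $\alpha$: it does as well as the classical estimator computed from $h$ observations. In the same range the ellipsoid covers a fraction $\alpha$ of the sample, but almost no new observation. The efficiency then decays like $(p^{3/2}/n)^{1/2}$, and finally like $(p/n)^{1/3}$.

No correction factor can reduce the loss to first order. Indeed, the minimum over $a>0$ of $2\,\mathrm{KL}(N(\mu,\Sigma)\|N(\hat m,a\hat\Sigma))$ equals $p\log(1+L/p)\sim L$.

We do not identify the constant when $n\asymp p^{5/2}$. The results concern uncontaminated Gaussian data and the exact minimizer, not its approximation by subsampling.

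\section{Proofs}\label{s5}

The theorems are proved in Sections \ref{sdual}--\ref{scor}, using the lemmas of Section \ref{slem}. The known results (T1)--(T6) are recalled in Section \ref{stools}. By passing to subsequences, it is enough to treat two cases: $\gamma\to\infty$ (\emph{Case A}) and $\gamma$ bounded (\emph{Case B}). We put $g=q-\hat s\ge0$. We shall see that $g=o_P(p)$, so that $G\sim g$.

\subsection{Preliminaries}

Let $F$ and $f$ be the distribution function and density of $\chi_p^2$, and let $q_0=F^{-1}(h/n)$. We use the standard facts
\begin{equation}\label{chi}
(1+x^2/p^2)f(x)\le Cp^{-1/2},\quad |f'(x)|\le C/p,\quad nf(q_0)\sim\nu,\quad q-q_0=O_P(\sqrt{p/n}).
\end{equation}
If $n=O(p^{5/2})$, then also $\max_i|R_i/p-1|\to0$ in probability.

Let $\N(v)$ be the number of radii in $(q,q+v]$ if $v>0$, and in $(q+v,q]$ if $v<0$. Given $q$, the radii on each side of $q$ form an i.i.d.\ sample. By (T1) and the local limit theorem for $\chi_p^2$, whenever $\nu v_n\to\infty$ we have, uniformly in $|v|\ge v_n$,
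\begin{equation}\label{count}
\N(v)\sim n\big|\Phi(z+v/\sqrt{2p})-\Phi(z)\big|\asymp\min(\nu|v|,n).
\end{equation}

Finally, let $M$ be positive definite. Separating its eigenvalues below and above $2$ gives
\begin{equation}\label{split}
M-I=M_1+M_2,\qquad \|M_1\|_F^2\le4\K(M),\qquad \tr|M_2|\le4\K(M).
\end{equation}
If $\|M\|_\op\le C$, then $\|M-I\|_F^2\le C\K(M)$.

\subsection{A lower bound for the volume}\label{sdual}

\textbf{Choice of weights.} We define weights $w_1\ge\dots\ge w_k$, with sum one, that depend on the radii only.

In Case A, let $t=t_n$, $\Lambda=\Lambda_n$, $k=\N(-t)$ and $a_i=(R_i-q+t)_+$. Since $J_j(u)\asymp u^j\min(u,1)$,
\[
t\asymp\Lambda\asymp\max(p^2/n,\gamma^{1/2}),\qquad 1\ll t\ll p,\qquad k\asymp p^2/t .
\]
From (\ref{count}) and the identity $\sum_{i\le h}a_i^j=\int_0^tj(t-v)^{j-1}\N(-v)\,dv$, we get
\begin{equation}\label{sums}
\sum_{i\le h}a_i\sim p^2,\qquad \sum_{i\le h}a_i^2\sim2p^2\Lambda .
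\end{equation}
We take $w_j=a_{h+1-j}/\sum_{i\le h}a_i$.

In Case B, let $t=1$, $k=\lceil\nu\rceil\ge cp^2$ and $w_j=1/k$.

In both cases, whp, $w_j\le C/k$, $k\gg p$, and $k$ is within constant factors of $\min(\nu t,n)$.

\medskip\noindent\textbf{Choice of points.} Let $i_1>\dots>i_k$ be the $k$ largest indices such that $X_i\in\hat\El$ and $R_i\le2p$. The number of radii above $2p$ is zero whp in Case A, and is $o_P(k)$ in Case B. So, whp, $i_j\ge h+1-j$ in Case A, $i_j>h-2k$ in both cases, and all $R_{i_j}$ exceed $p/2$. Put
\[
\tau=\frac1p\sum_jw_jR_{i_j},\qquad H=\sum_jw_j(R_{i_j}-q)_+,\qquad
\ell=1+\frac1k\sum_j\log\Big(2+\frac{(i_j-h)_+}k\Big).
\]
In Case A, $R_{i_j}\ge R_{h+1-j}+(R_{i_j}-q)_+$ and we use (\ref{sums}). In Case B, $R_{h-2k}\ge q-3$ whp. This gives
\begin{equation}\label{tau}
p\tau\ge q-t+(2+o_P(1))\Lambda+H\ \ \text{(Case A)},\qquad p\tau\ge q-3+H\ \ \text{(Case B)}.
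\end{equation}
By (\ref{count}), whp $(i-h)_+/k\le C(1+(R_i-q)_+/t)$ for all $i$. As $w_j$ and $R_{i_j}$ are both nonincreasing in $j$, we have $k^{-1}\sum_j(R_{i_j}-q)_+\le H$. Jensen's inequality then yields
\begin{equation}\label{ell}
\ell\le C+\log(1+H/t).
\end{equation}

Let
\[
Y_j=X_{i_j}/\sqrt\tau,\qquad \bar Y=\sum_jw_jY_j,\qquad S=\sum_jw_j(Y_j-\bar Y)(Y_j-\bar Y)^\top .
\]
The sequence $(i_j)$ depends on the directions, so we need a union bound. Summing over all decreasing sequences with $i_k>h-2k$,
\[
\sum e^{-2k\ell}\le\frac{e^{-2k}}{k!}\Big(\frac{2k}4+\sum_{m\ge1}(2+m/k)^{-2}\Big)^k\le\frac{e^{-2k}k^k}{k!}\le e^{-k}.
\]
Condition on the radii, and apply Lemma \ref{lcov} to each such sequence whose radii lie in $[p/2,2p]$, with its own value of $\ell$. Whp, the conclusions of that lemma hold for our sequence. Its parameter $V$ satisfies $V\sim\Lambda$ in Case A, where also $\tau\sim1$, and $V\le C$ in Case B.

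\medskip\noindent\textbf{Duality.} Let $M=S^{1/2}\hat AS^{1/2}$. As $\det\hat A=1$ and $\tr S=p-|\bar Y|^2$, we have $\tr M=\K(M)+p-|\bar Y|^2-\K(S)$. All the $X_{i_j}$ lie in $\hat\El$, so
\[
\hat s\ge\sum_jw_j|X_{i_j}-\hat m|^2_{\hat A}
=p\tau-\tau|\bar Y|^2-\tau\K(S)+\tau\K(M)+|\hat m-\sqrt\tau\,\bar Y|_{\hat A}^2 .
\]
Put $\Xi=H+\K(M)+|\hat m-\sqrt\tau\,\bar Y|_{\hat A}^2$. By (\ref{ell}), the error term $C_\eta\ell^2$ coming from Lemma \ref{lcov} is at most $H/2+C'_\eta$. Using (\ref{tau}), and letting $\eta\to0$ in Case A, we obtain whp
\begin{equation}\label{dual}
g+\Xi/2\le t-\Lambda+o_P(t)\ \ \text{(Case A)},\qquad g+\Xi/2\le C\ \ \text{(Case B)}.
\end{equation}

In particular $\Xi\le Ct$, and so $\ell\le C$ by (\ref{ell}). Lemma \ref{lcov} now gives $|\bar Y|\le C$, $\|S^{-1}\|_\op\le C$ and $\K(S^{-1})\le Ct$. We have the identity
\[
\K(\hat A)=\K(M)+\K(S^{-1})+\tr\big((M-I)(S^{-1}-I)\big).
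\]
By (\ref{split}), the last term is at most $C(\sqrt{\Xi t}+\Xi)$ in absolute value. Also $\|\hat A\|_\op\le C(1+\Xi)$, whence $|\hat m|^2_{\hat A}\le C(1+\Xi)$. Writing $\hat A-I=S^{-1/2}(M-I)S^{-1/2}+S^{-1}-I$, we conclude that whp
\begin{equation}\label{transfer}
|L-\K(S^{-1})|\le C(1+\Xi+\sqrt{\Xi t}),\qquad \|\hat A-I\|_F+|\hat A\hat m|\le C(\sqrt t+\Xi).
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

We are in Case A. Lemma \ref{lcons}, with $\delta$ arbitrarily small, and (\ref{sums}) give $g\ge t-\Lambda-o_P(t)$. Comparing with (\ref{dual}), we get $g\sim t-\Lambda$ and $\Xi=o_P(t)$. By (\ref{transfer}) and Lemma \ref{lcov}, $L\sim\K(S^{-1})\sim\Lambda$.

If $n\ll p^{3/2}$, then $u_n\to\infty$ and $J_j(u_n)\sim\alpha u_n^j$. So $t\sim p^2/h$ and $\Lambda\sim t/2$. If $n\gg p^{3/2}$, then $u_n\to0$ and $J_j(u_n)\sim\phi(z)u_n^{j+1}/(j+1)$. So $t\sim2\gamma^{1/2}$ and $\Lambda\sim t/3$. $\blacksquare$

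\subsection{Proof of Theorem \ref{th2}}

We are in Case B. By (\ref{dual}) and (\ref{transfer}), $g\le C$ and $L\le C$ whp.

\medskip\noindent\textbf{Local parametrization.} Let $\mathcal D$ be the space of polynomials $D(x)=x^\top Bx-2b^\top x$, with $B$ symmetric and $\tr B=0$. It carries the norm $\|D\|^2=PD^2=2\|B\|_F^2+4|b|^2$. Its dimension $N=p(p+3)/2-1$ satisfies $N/\nu\sim\gamma$. Put
\begin{gather*}
\El(D,\beta)=\{x:|x|^2+D(x)\le\beta\},\qquad \psi_{D,\beta}=\mathbf 1_{\El(D,\beta)}-\mathbf 1_{\El(0,\beta)},\\
Z(D,\beta)=\sum_{i=1}^n\big(\psi_{D,\beta}(X_i)-P\psi_{D,\beta}\big),\qquad
\mathcal F_r=\{(D,\beta):\|D\|\le r,\ |\beta-q_0|\le r\}.
\end{gather*}
For $t\ge0$, the set $\El(D,q-t)$ contains at least $h$ observations if and only if
\begin{equation}\label{cover}
\N(-t)\le Z(D,q-t)+nP\psi_{D,q-t}.
\end{equation}

The ellipsoid with parameters $(m,A,s)$ is $\El(D,\beta)$, where, with $\bar a=\tr A/p=1+\K(A)/p$,
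\[
I+B=A/\bar a,\qquad b=Am/\bar a,\qquad s=\beta+\frac\beta p\,\K(A)+|m|_A^2 .
\]
Suppose that $s\sim p$ and that its loss $\lambda=\K(A)+|m|_A^2$ is bounded. Then the eigenvalues of $A$ lie in $[c,C]$, and $\|A-\bar aI\|_F^2=\|A-I\|_F^2-\K(A)^2/p$. It follows that
\begin{equation}\label{corr}
s=\beta+(1+o(1))\lambda,\qquad \|D\|^2\asymp\lambda,\qquad \|D\|^2\sim4\lambda\ \text{ if }\lambda\to0 .
\end{equation}
Conversely, every $\El(D,\beta)$ with $\|D\|\to0$ and $\beta\sim p$ is an ellipsoid with $\lambda\to0$.

Write $\hat\El=\El(\hat D,q-\hat t)$. Then $\hat t=g+(1+o_P(1))L$. Hence, whp, $g\le\hat t\le C$ and $\|\hat D\|^2\le C\hat t$.

\medskip\noindent\textbf{Rate.} By (\ref{chi}), $q-q_0=o_P(\gamma^{1/3})$. Suppose that $t\le\hat t\le2t$, with $\gamma^{2/3}\le t\le C$. Then $(\hat D,q-\hat t)\in\mathcal F_{C\sqrt t}$, and (\ref{cover}), (\ref{count}) and Lemma \ref{lpop} imply
\[
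\nu t/2\le\sup_{\mathcal F_{C\sqrt t}}Z .
\]
These implications hold for all such $t$ on a single event of probability tending to one. By Lemma \ref{lmax} and Markov's inequality, the last display has probability at most $C\gamma^{1/2}t^{-3/4}$. Summing over dyadic values of $t$ gives $\hat t=O_P(\gamma^{2/3})$.

\medskip\noindent\textbf{The case $\gamma\to0$.} Let $\hat x=\|\hat D\|/\gamma^{1/3}$ and $\hat y=\hat t/\gamma^{2/3}$. Both are bounded in probability, and $q-\hat t-q_0=o_P(\gamma^{1/3})$. Let $\theta=(27/\pi)^{1/4}$, and note that
\[
(N\nu x\gamma^{1/3})^{1/2}\sim\nu\gamma^{2/3}\sqrt x .
\]
Apply Lemma \ref{lprof} on a fine finite grid of values of $x$. As the balls $\{\|D\|\le x\gamma^{1/3}\}$ increase with $x$, (\ref{cover}), (\ref{count}) and Lemma \ref{lpop} give $\hat y\le\theta\sqrt{\hat x}+o_P(1)$. By (\ref{corr}),
\[
g/\gamma^{2/3}\le\theta\sqrt{\hat x}-\hat x^2/4+o_P(1).
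\]
The function $\theta\sqrt x-x^2/4$ has its unique maximum at $x_*=\theta^{2/3}$, with value $3x_*^2/4$.

Conversely, fix $0<y<\theta\sqrt{x_*}=x_*^2$. By Lemma \ref{lprof}, whp some $D$ with $\|D\|\le x_*\gamma^{1/3}$ satisfies (\ref{cover}) with $t=y\gamma^{2/3}$. By (\ref{corr}) and the minimality of $\hat s$, we get $g/\gamma^{2/3}\ge3x_*^2/4-o_P(1)$.

The two bounds force $\hat x\to x_*$ in probability. Thus $L\sim x_*^2\gamma^{2/3}/4$ and $g\sim3L$, where $x_*^2=3\pi^{-1/3}$.

\medskip\noindent\textbf{The case $\gamma\asymp1$.} It remains to bound $g$ and $L$ from below. Apply Lemma \ref{lcons} with $\delta$ fixed and $t$ a small constant. As $k\le Cp^2t$ and $a_i\le t$ for $i\le h$, it shows that $g\ge t/2$ with probability at least $1-Ct-o(1)$. So $1/g=O_P(1)$.

Now fix $t>0$ and suppose that $g\ge t$. At least $\N(-t/2)\sim\nu t/2$ of the points of $\hat\El$ have $R_i>q-t/2$. Whp, each of them satisfies
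\[
-\hat D(X_i)\ge R_i-q+t\ge(t+|R_i-q_0|)/4 .
\]
By (\ref{max1}) with $\lambda=t$ and Markov's inequality,
\[
\mathbb P(g\ge t,\ \|\hat D\|\le r)\le C(r^2t^{-2}+rt^{-3/2})+o(1).
\]
Hence $1/\|\hat D\|=O_P(1)$, and $1/L=O_P(1)$ by (\ref{corr}). $\blacksquare$

\subsection{Proof of Corollary \ref{cor}}\label{scor}

Only the claim on $\Pi$ needs a proof. Let $X$ be a new observation. Given the sample, $|X-\hat m|^2_{\hat A}-|X|^2$ has mean $L$ and variance $2\|\hat A-I\|_F^2+4|\hat A\hat m|^2$.

In Case A, this variance is $o_P(t_n^2)$ by (\ref{transfer}), and $\hat s-L=q-t_n+o_P(t_n)$. Therefore
\[
\Pi=F(q-t_n+o_P(t_n))+o_P(1)=\Phi(z-u_n)+o_P(1).
\]
In Case B, the mean, the variance and $g$ are bounded in probability. So $\Pi\to\alpha$, while $u_n\to0$. $\blacksquare$

\subsection{Technical lemmas}\label{slem}

The first two lemmas concern a moderate number of points on the sphere. The other four give the local profile in Case B.

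\begin{lemma}\label{lcov}
Let $k/p\to\infty$. Let $0\le w_j\le C/k$ and $d_j\in[1/2,2]$, $j\le k$, be deterministic, with $\sum w_j=\sum w_jd_j^2=1$. Let $Y_j=d_jU_j$, define $\bar Y$ and $S$ as in Section \ref{sdual}, and put $V=\frac{p^2}2\sum w_j^2d_j^4$. For each $\eta>0$, all large $p$ and all $\ell\ge1$, with probability at least $1-Ce^{-2k\ell}$,
\begin{gather*}
|\bar Y|^2\le C\ell,\qquad \|S^{-1}\|_\op\le e^{C\ell},\\
|\K(S)-V|\le\eta V+C_\eta\ell^2,\qquad |\K(S^{-1})-V|\le\eta V+C_\eta e^{C\ell}.
\end{gather*}
\end{lemma}

\noindent\textbf{Proof.} We first find the typical values. We have $\E|\bar Y|^2\le Cp/k$, and $\|S-I\|_\op\to0$ in probability by (T2). Moreover,
\begin{equation}\label{frob}
\Big\|\sum_jw_jd_j^2(U_jU_j^\top-I)\Big\|_F^2=\sum_{j,j'}w_jw_{j'}d_j^2d_{j'}^2\big(\langle U_j,U_{j'}\rangle^2-p\big).
\end{equation}
The diagonal terms add up to $2V(1-1/p)$. For $j<j'$, the variables $\langle U_j,U_{j'}\rangle^2-p$ are centered and uncorrelated, with variance at most $2p^2$. So the other terms add up to $O_P(V/p)$. As $\|\bar Y\bar Y^\top\|_F=O_P(p/k)=o_P(\sqrt V)$, we get $\|S-I\|_F^2\sim2V$.

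Let $\sigma\in\mathbb R^p$ be the vector of ordered singular values of the matrix with rows $\sqrt{w_j}(Y_j-\bar Y)$. The eigenvalues of $S$ are the $\sigma_a^2$. Both $\sigma$ and $\bar Y$ are $Ck^{-1/2}$-Lipschitz functions of $(U_j)$ for the Euclidean norms. Assume $\eta<1/4$. For large $p$, the three variables
\[
|\bar Y|,\qquad |\sigma-\mathbf 1|,\qquad \mathrm{dist}\big(\sigma,[1-\eta,1+\eta]^p\big)
\]
have medians $o(1)$, $(1+o(1))\sqrt{V/2}$ and $0$. By (T2), they are within $C\sqrt\ell$ of their medians with probability at least $1-Ce^{-2k\ell}$. On this event, at most $C\ell/\eta^2$ of the $\sigma_a$ lie outside $[1-2\eta,1+2\eta]$. These outliers contribute at most $C\ell$ to $|\sigma-\mathbf 1|^2$.

Next we bound $\min_a\sigma_a$ from below. On the same event, it is the minimum of
\[
\Big(\sum_jw_j(\langle v,Y_j\rangle-y)^2\Big)^{1/2}
\]
over $|v|=1$ and $|y|\le C\sqrt\ell$, and this function of $(v,y)$ is $C\sqrt\ell$-Lipschitz. At least $ck$ weights exceed $1/(2k)$, and the variables $\langle v,Y_j\rangle$ are independent with bounded densities. So, at a fixed $(v,y)$, the function is below $2\delta$ with probability at most $(C\delta)^{ck}$. Take a union bound over a net of $(C\ell/\delta)^{p+1}$ points, with $\delta=e^{-C'\ell}$ and $C'$ large. Since $k\gg p$, we get $\min_a\sigma_a\ge\delta$ outside a further event of probability $e^{-2k\ell}$.

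Each $\sigma_a\in[1-2\eta,1+2\eta]$ contributes $(2+O(\eta))(\sigma_a-1)^2$ to both $\K(S)$ and $\K(S^{-1})$. Each outlier contributes at most $C\ell$ to $\K(S)$ and at most $e^{C\ell}$ to $\K(S^{-1})$. The result follows after renaming $\eta$. $\blacksquare$

\begin{lemma}\label{lcons}
Suppose either that $\gamma\to\infty$ and $t=t_n$, or that $\gamma\asymp1$ and $t\in(0,1)$ is fixed. Let $k=\N(-t)$ and $a_i=(R_i-q+t)_+$. There is $\delta_0=\delta_0(\alpha)>0$ such that, for each fixed $\delta\in(0,\delta_0)$,
\[
g\ge(1-\delta)t-\frac{1+\delta}{2p^2}\Big(\sum_{i\le h}a_i^2+8\delta kt^2\Big)
\]
outside an event of probability at most $C\delta^{-3}\min(\nu t,n)/p^2+o(1)$.
\end{lemma}

\noindent\textbf{Proof.} We work conditionally on the radii. Whp, $kt\le Cp^2$ and $k\gg p$. Let $h'=h+\lceil\delta k\rceil$. By (\ref{count}), if $\delta_0$ is small, then whp $h'\le n$ and $R_{h'}\le q+t$. Define
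\[
B=-\frac1{p^2}\sum_{i\le h'}a_i(U_iU_i^\top-I),\qquad
r^2=\frac1{p^2}\sum_{i\le h'}a_i^2\le\frac1{p^2}\Big(\sum_{i\le h}a_i^2+8\delta kt^2\Big).
\]
Then $\tr B=0$. By (T2), $\|B\|_\op\le Ctp^{-2}\sqrt{kp}\to0$ whp. As in (\ref{frob}), $\|B\|_F^2\sim r^2$.

For $i\le h'$ we have $U_i^\top BU_i=-(1-1/p)a_i+\zeta_i$, where $\zeta_i$ collects the terms $j\ne i$ and $\E\zeta_i^2\le2r^2$. Since $R_i/p\to1$ uniformly,
\[
X_i^\top(I+B)X_i\le q-t-(q-t-R_i)_++\delta t/2+2|\zeta_i| .
\]
So $X_i$ lies in $\{x:x^\top(I+B)x\le q-(1-\delta)t\}$ unless $2|\zeta_i|>\delta t/2+(q-t-R_i)_+$. By (\ref{count}), $\N(-2^jt)\le C2^jk$ for all $j\ge0$. The expected number of exceptions is therefore at most
\[
Cr^2\sum_{i\le h'}\big(\delta t+(q-t-R_i)_+\big)^{-2}\le\frac{Cr^2k}{\delta^2t^2}\le\frac{Ck^2}{\delta^2p^2}.
\]
With probability at least $1-C\delta^{-3}k/p^2$, there are at most $\delta k$ exceptions, and the ellipsoid covers $h$ points. In that case
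\[
\hat s\le(q-(1-\delta)t)\det(I+B)^{-1/p}=q-(1-\delta)t+(1+o_P(1))r^2/2 .\qquad\blacksquare
\]

In Lemmas \ref{lpop}--\ref{lprof} we are in Case B, and $r$ is bounded.

\begin{lemma}\label{lpop}
Uniformly over $(D,\beta)$ and $(D',\beta')$ in $\mathcal F_r$,
\begin{gather*}
n|P\psi_{D,\beta}|\le C\nu\|D\|^2/\sqrt p,\\
nP\big(\El(D,\beta)\triangle\El(D',\beta')\big)=\nu P|\beta-\beta'-D+D'|+o(\nu r).
\end{gather*}
\end{lemma}

\noindent\textbf{Proof.} Write $X=\sqrt{R/p}\,U$ and $Q=|U^\top BU|+2|b^\top U|$, so that $\E Q^2\le C\|D\|^2$. Given $U$, the condition $X\in\El(D,\beta)$ reads
\[
R+(R/p)\,U^\top BU-2\sqrt{R/p}\;b^\top U\le\beta .
\]
If $Q\le\sqrt p$, its solutions form an interval $[0,R_*]$, with $R_*=\beta-D(\sqrt{\beta/p}\,U)+O(Q^2/p)$. By (\ref{chi}),
\[
\mathbb P(X\in\El(D,\beta)\mid U)=F(\beta)-f(\beta)D(\sqrt{\beta/p}\,U)+O(Q^2/p).
\]
This expansion holds trivially if $Q>\sqrt p$. The middle term has mean zero and $n/p\le C\nu/\sqrt p$, which proves the first claim.

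When both sections are intervals, they are nested. The conditional probability of the symmetric difference is then the absolute difference of the two expansions. The remaining directions have probability at most $Cr^2/p$. The second claim follows, since $nf(q_0)\sim\nu$ and $\E|D(\sqrt{\beta/p}\,U)-D(X)|\le Cr/\sqrt p$. $\blacksquare$

\medskip
For $I\subset\mathbb R^p$, let $Z_I$ be defined as $Z$, with $\psi_{D,\beta}\mathbf 1_I$ in place of $\psi_{D,\beta}$. Let $I_K=\{x:||x|^2-q_0|\le Kr\}$. By (\ref{chi}), $nP(I_K)\le CK\nu r$.

\begin{lemma}\label{lmax}
For every $\lambda>0$,
\begin{equation}\label{max1}
\E\sup_{\|D\|\le r}\sum_{i=1}^n\min\Big\{1,\frac{D(X_i)^2}{(\lambda+|R_i-q_0|)^2}\Big\}\le C\Big(\frac{\nu r^2}\lambda+r\sqrt{\frac{N\nu}\lambda}\Big).
\end{equation}
Moreover $\E\sup_{\mathcal F_r}|Z|\le C\sqrt{N\nu r}$. If $K\ge2$ is a power of two, then
\[
\sup_{\mathcal F_r}nP\big(|\psi_{D,\beta}|\mathbf 1_{I_K^c}\big)\le C\nu r/K,\qquad
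\E\sup_{\mathcal F_r}|Z_{I_K^c}|\le CK^{-1/4}\sqrt{N\nu r}.
\]
\end{lemma}

\noindent\textbf{Proof.} We have $\E[D(X)^2\mid R]\le C(1+R^2/p^2)\|D\|^2$. So (\ref{chi}) gives
\begin{equation}\label{second}
n\,\E\frac{D(X)^2}{(\lambda+|R-q_0|)^2}\le\frac{C\nu\|D\|^2}\lambda .
\end{equation}
This bounds the mean of the sum in (\ref{max1}) for each $D$. By symmetrization and contraction \cite[Theorem 4.12]{LT}, the expected supremum of the centered sum is at most
\[
C\,\E\sup_{\|D\|\le r}\Big|\sum_i\frac{\epsilon_iD(X_i)}{\lambda+|R_i-q_0|}\Big|,
\]
where the $\epsilon_i$ are independent random signs. Apply the Cauchy--Schwarz inequality, then (\ref{second}) to each element of an orthonormal basis of $\mathcal D$. This bounds the last display by $Cr\sqrt{N\nu/\lambda}$ and proves (\ref{max1}).

Let $j\ge1$. If $X\notin I_{2^j}$ and $\psi_{D,\beta}(X)\ne0$, then $|D(X)|\ge|R-\beta|\ge(2^jr+|R-q_0|)/4$. With (\ref{second}), this proves the bound $C\nu r/K$. It also gives two bounds for $\E\sup_{\mathcal F_r}|Z_I|$ on the shell $I=I_{2^{j+1}}\setminus I_{2^j}$, from (\ref{max1}) and from (T3) respectively:
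\[
C\big(2^{-j}\nu r+2^{-j/2}\sqrt{N\nu r}\big)\qquad\text{and}\qquad C\big(\sqrt{j2^{-j}N\nu r}+jN\big).
\]
We use the first when $2^jN\ge\nu r$ and the second otherwise. In either case we get $Cj2^{-j/2}\sqrt{N\nu r}$, which we sum over $j$. The central part $I_2$ contributes at most $C\sqrt{N\nu r}$ by (T3). $\blacksquare$

\begin{lemma}\label{lprof}
Let $\gamma\to0$, $r=x\gamma^{1/3}$ with $x>0$ fixed, and $\varepsilon_n\to0$. Put $\Delta=\sqrt{N\nu r}$ and $\theta=(27/\pi)^{1/4}$. Then, uniformly in $|\beta-q_0|\le\varepsilon_nr$,
\[
\sup_{\|D\|\le r}Z(D,\beta)=(\theta+o_P(1))\Delta .
\]
\end{lemma}

\noindent\textbf{Proof.} Here $\nu r/N\to\infty$, so $N=o(\Delta)$. Fix a large power of two $K$, and put $\varepsilon=1/K$ and $I=I_K$. Let $T$ be an $\varepsilon r$-net of the ball $\{\|D\|\le r\}$ that contains $0$, with $\log|T|\le CN\log K$.

\emph{Reduction to a Gaussian vector.} By Lemma \ref{lmax}, replacing $Z$ by $Z_I$ causes a uniform error of mean at most $C\varepsilon^{1/4}\Delta$. If $\|D-D'\|\le\varepsilon r$, then Lemma \ref{lpop} gives $nP(\psi_{D,\beta}-\psi_{D',q_0})^2\le C\varepsilon\nu r$ for large $n$. By (T3), replacing $(D,\beta)$ by $(D',q_0)$, with $D'\in T$ nearest to $D$, causes a uniform error of mean at most $C\sqrt{\varepsilon\log K}\,\Delta+o(\Delta)$.

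We are left with $\max_{D\in T}Z_I(D,q_0)$. By the Efron--Stein inequality, its variance is at most $CnP(I)=o(\Delta^2)$. Let $(\Gamma_D)_{D\in T}$ be the centered Gaussian vector with the same covariance. By (T4), the two expected maxima differ by $O((N^2\nu r)^{1/3})=o(\Delta)$.

Put $[D]=\|B\|_\op+|b|$. Discarding the linear part of $D$, diagonalizing $B$ and using (T5), we get $P|D|=\sqrt{2/\pi}\,\|D\|+O([D])$. Lemmas \ref{lpop} and \ref{lmax} then show that, for large $n$,
\begin{equation}\label{incr}
\E(\Gamma_D-\Gamma_{D'})^2=\nu\sqrt{2/\pi}\,\|D-D'\|+O\big(\nu\varepsilon r+\nu[D-D']\big).
\end{equation}
Let $W$ be L\'evy's Brownian motion on $\mathcal D$, with $W_0=0$ and $\E(W_D-W_{D'})^2=\nu\sqrt{2/\pi}\,\|D-D'\|$. By Lemma \ref{llevy} and scaling, $\E\sup_{\|D\|\le r}W_D\sim\theta\Delta$.

\emph{Upper bound.} The ball can be partitioned into $\exp(C_\varepsilon p)$ cells of $[\cdot]$-diameter at most $\varepsilon r$. To see this, discretize $b$ and the $O(\varepsilon^{-2})$ eigenpairs of $B$ whose eigenvalue exceeds $\varepsilon r/8$ in modulus. By (\ref{incr}) and (T4), the expected maximum of $\Gamma$ over the points of $T$ in one cell is at most $(\theta+o(1)+C\sqrt{\varepsilon\log K})\Delta$. As $\E\Gamma_D^2\le C\nu r$, Gaussian concentration shows that maximizing over the cells adds only $O(\sqrt{\nu rp})=o(\Delta)$.

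\emph{Lower bound.} Let $O$ be a uniformly distributed rotation of $\mathcal D$, independent of $W$. For each $D\in T$ we have $\E[OD]\le Cr/\sqrt p$. So the set $T_O=\{D\in T:[OD]\le\varepsilon r\}$ contains $0$, and contains any given point of $T$ with probability $1-o(1)$. Applying this to the maximizer of $W$ on $T$, we find a deterministic $O$ such that
\[
\E\max_{T_O}W\ge(1-o(1))\,\E\max_TW\ge\big(\theta-o(1)-C\sqrt{\varepsilon\log K}\big)\Delta .
\]
The last step uses (\ref{dudley}) below. The law of $W$ is rotation invariant, and we may use the net $OT$ in place of $T$ from the start. On $OT_O$, the error in (\ref{incr}) is $O(\nu\varepsilon r)$. Hence (T4) gives the same lower bound for $\E\max\Gamma$. Letting $K\to\infty$ finishes the proof. $\blacksquare$

\begin{lemma}\label{llevy}
Let $W$ be the centered Gaussian process on $\mathbb R^N$ with $W_0=0$ and $\E(W_x-W_y)^2=|x-y|$. Then $N^{-1/2}\,\E\sup_{|x|\le1}W_x\to(27/2)^{1/4}$ as $N\to\infty$.
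\end{lemma}

\noindent\textbf{Proof.} Dudley's entropy bound gives, for $x,y$ in the unit ball and $\varepsilon\le1/2$,
\begin{equation}\label{dudley}
\E\sup_{|x-y|\le\varepsilon}|W_x-W_y|\le C\sqrt{N\varepsilon\log(1/\varepsilon)} .
\end{equation}
So the ball may be replaced by finitely many concentric spheres. By scaling and Gaussian concentration, only the unit sphere matters. There the covariance is $\xi(\langle x,y\rangle)$, where $\xi(v)=1-\sqrt{(1-v)/2}$ has nonnegative Taylor coefficients.

Let $\xi_\delta(v)=\xi((1-\delta)v)$. The process with covariance $\xi_\delta$ has smaller increments than $W$, so it satisfies (\ref{dudley}) too. Also $|\xi-\xi_\delta|\le\sqrt\delta$. By (T4) on a net, the two expected maxima, divided by $\sqrt N$, differ by a quantity that tends to zero with $\delta$, uniformly in $N$.

We have $\xi'(v)=2^{-3/2}(1-v)^{-1/2}$ and $\xi''(v)=2^{-5/2}(1-v)^{-3/2}$. Thus $(\xi'')^{-1/2}$ is concave, and $\xi'(v)=v\xi''(v)$ exactly at $v=2/3$. For $\delta<1/3$, (T6) applies to $\xi_\delta$ and gives the limit
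\[
\tfrac23\sqrt{\xi''(2/3)}+\int_{2/3}^{1-\delta}\sqrt{\xi''(v)}\,dv .
\]
As $\delta\to0$, this tends to $(2+4)\,2^{-5/4}3^{-1/4}=(27/2)^{1/4}$. $\blacksquare$

\subsection{Probabilistic tools}\label{stools}

\noindent\textbf{(T1)} \cite{W} If $F_m$ is the empirical distribution function of $m$ uniform variables and $mv_m\to\infty$, then $\sup_{v_m\le v\le1}|F_m(v)/v-1|\to0$ in probability.

\medskip\noindent\textbf{(T2)} Let $U_1,\dots,U_k$ be independent and uniform on the sphere of radius $\sqrt p$. A $1$-Lipschitz function of $(U_j)$ deviates from its median by more than $v$ with probability at most $Ce^{-cv^2}$ \cite{L}. If $k\ge p$ and $0\le b_j\le b$, then
\[
\Big\|\sum_jb_j(U_jU_j^\top-I)\Big\|_\op\le Cb\sqrt{kp}
\]
with probability at least $1-2e^{-p}$. This follows from Bernstein's inequality on a net, as in \cite[Theorem 5.39]{V}.

\medskip\noindent\textbf{(T3)} The sets $\El(D,\beta)$ form a VC class of dimension $O(N)$. Consider a class of functions $\psi$, each a signed sum of at most four indicators of such sets, multiplied by $\mathbf 1_I$ for a fixed set $I$. Suppose that $nP(I)\le m$ and $nP\psi^2\le m'\le m$. Then $\E\sup_\psi|\sum_i(\psi(X_i)-P\psi)|$ is at most $C\sqrt{Nm}$, and also at most
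\[
C\big(\sqrt{Nm'\log(2m/m')}+N\log(2m/m')\big).
\]
See \cite{GK} or \cite[Section 5]{CCK}.

\medskip\noindent\textbf{(T4)} Let $T$ be a finite set. If the mean squared increments of two centered Gaussian vectors indexed by $T$ differ by at most $\delta$, then their expected maxima differ by at most $\sqrt{\delta\log|T|}$ \cite{C5}. If $\xi_i\in\mathbb R^T$ are independent and centered, and $\Gamma$ is centered Gaussian with the covariance of $\sum_i\xi_i$, then
\[
\Big|\E\max_T\sum_i\xi_i-\E\max_T\Gamma\Big|\le C\Big(\log^2|T|\sum_i\E|\xi_i|_\infty^3\Big)^{1/3}.
\]
Indeed, replace the maximum by $\lambda^{-1}\log\sum_T e^{\lambda x_D}$, whose third derivatives have $\ell_1$ norm at most $6\lambda^2$. Gaussian interpolation and a Taylor expansion in each $\xi_i$ give the bound $2\lambda^{-1}\log|T|+C\lambda^2\sum_i\E|\xi_i|_\infty^3$, and it remains to optimize $\lambda$. Compare \cite[Section 4]{CCK}.

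\medskip\noindent\textbf{(T5)} \cite[Chapter 3]{CGS} If $\xi_j$ are independent centered real variables with total variance $\sigma^2$, then
\[
\Big|\E\Big|\sum_j\xi_j\Big|-\sqrt{2/\pi}\,\sigma\Big|\le C\sigma^{-2}\sum_j\E|\xi_j|^3 .
\]

\medskip\noindent\textbf{(T6)} Let $\xi$ be a power series with nonnegative coefficients and radius of convergence larger than one. Assume that $\xi'(1)<\xi''(1)$ and that $(\xi'')^{-1/2}$ is concave on $(0,1]$. Let $v_0$ solve $\xi'(v_0)=v_0\xi''(v_0)$. The centered Gaussian process on the unit sphere of $\mathbb R^N$ with covariance $\xi(\langle x,y\rangle)$ has expected maximum
\[
\Big(v_0\sqrt{\xi''(v_0)}+\int_{v_0}^1\sqrt{\xi''(v)}\,dv+o(1)\Big)\sqrt N .
\]
This is the ground state formula of \cite{CS,JT}, evaluated in \cite[Proposition 2]{CS}. By rotation invariance, the linear term of $\xi$ acts as an external field of squared strength $\xi'(0)$. The constant term has no effect.

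\end{document}
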